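\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cpl}{\operatorname{Cpl}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title{Joins in Shannon's ordering of channels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Channel inclusion, introduced by Shannon in 1958, orders discrete memoryless channels according to whether one can simulate another using shared randomness. Shannon showed that the binary channels form a lattice in this ordering, and left open whether the channels on $n$ letters do. We show that they do not for any $n \geq 3$. Both suprema and infima can fail to exist, even if larger alphabets are allowed. We then determine which pairs of channels have a supremum among all finite channels. Both results use a probabilistic form of Dzhafarov's join of strong Weihrauch degrees. This construction gives the supremum of any two channels whose symmetries act transitively on their outputs, and we prove that every supremum of incomparable channels arises in this way.
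\end{abstract}

\maketitle

\section{Introduction}

Channel inclusion is a way of comparing noisy channels without reference to a particular coding task. It was introduced by Shannon~\cite{Shannon}, who proved that if one channel includes another, then every code for the second can be matched by an equally good code for the first. The ordering was studied further by Helgert~\cite{Helgert} and by Zhang and Tepedelenlioglu~\cite{ZT}. Raginsky~\cite{Raginsky} connected it with the comparison of statistical experiments, and Nasser~\cite{Nasser} characterized it in terms of games. See Makur and Polyanskiy~\cite{MP} for its place among the other channel orderings of information theory.

Informally, a channel $B$ \emph{includes} a channel $A$ if a sender and a receiver who have one use of $B$ can imitate one use of $A$. The sender converts an input of $A$ into an input of $B$, and the receiver converts the resulting output of $B$ into an output of $A$. They may coordinate their conversions by shared random choices, but the receiver never sees the original input. Shannon observed that the channels with two inputs and two outputs form a lattice under inclusion. He left open whether the same holds for channels with $n$ letters, and to our knowledge this question has not been answered.

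Two earlier results are close to it. Tepedelenlioglu~\cite{Tep} gave conditions under which inclusion is a lattice ordering for certain additive noise, phase degraded, and Gaussian models. Bertschinger and Rauh~\cite{BR} considered the ordering of Blackwell~\cite{Blackwell}, in which only the output may be processed. That ordering is a lattice for channels with two inputs, and they showed it is not one for three or more. This does not decide Shannon's question, since processing the input creates new bounds and new equivalences. In fact, the two channels in their counterexample differ by a relabeling of inputs and outputs, and so are equivalent in Shannon's sense.

Our approach comes from computability theory. Strong Weihrauch reducibility between problems also consists of a forward conversion and a backward conversion that cannot see the original input. Dzhafarov~\cite{Dzh} proved that it has joins. An instance of his join is an instance of either of the two problems, and a solution is a \emph{pair}, of which the relevant coordinate must be correct and the other may be anything. The point is that one can then run both backward conversions side by side, without knowing which is wanted. A channel, unlike a problem, has to assign a definite distribution to the irrelevant coordinate. So for channels, the construction produces a polytope of upper bounds, and every upper bound includes one of these.

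We use this to answer Shannon's question. The channels with $m$ inputs and $n$ outputs form a lattice if and only if $m = 1$ or $n \leq 2$. In every other case there is an open set of pairs with no supremum and an open set of pairs with no infimum, and enlarging the alphabets does not help. We then characterize the pairs that have a supremum among all finite channels. Call a channel \emph{transitive} if its symmetries act transitively on its outputs. Any two transitive channels have a supremum, obtained by filling the irrelevant coordinate with uniform noise. Conversely, if two incomparable channels have a supremum, then it is the supremum of two transitive channels, one below each. In particular, almost every channel has a supremum only with the channels comparable to it. We do not obtain a corresponding characterization for infima.

Section~\ref{S:back} contains the definitions. In Section~\ref{S:main} we adapt Dzhafarov's construction and obtain suprema of transitive channels. Section~\ref{S:interp} answers Shannon's question, and Section~\ref{S:trans} proves the characterization of suprema.

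\section{Background}\label{S:back}

All alphabets are finite and nonempty. A \emph{channel} $A : X \to Y$ is a nonnegative matrix $(A(x,y))_{x \in X, y \in Y}$ whose rows sum to $1$. We call $X$ its set of inputs and $Y$ its set of outputs. Elements of a disjoint union $X_0 \sqcup X_1$ are written $(i,x)$, with $i < 2$ and $x \in X_i$.

\begin{definition}
Let $B : X' \to Y'$ be a channel, and let $X$ and $Y$ be alphabets.
\begin{itemize}
\item For functions $r : X \to X'$ and $t : Y' \to Y$, the channel $tBr : X \to Y$ is given by
\[
(tBr)(x,y) = \sum_{y' \in t^{-1}(y)} B(r(x),y').
\]
We call it a \emph{pure image} of $B$.
\item A \emph{protocol} is a probability distribution $\sigma$ on such pairs $(r,t)$. We write $\sigma(B)$ for the expectation of $tBr$ under $\sigma$.
\item $B$ \emph{includes} $A : X \to Y$, written $A \leq B$, if $A = \sigma(B)$ for some protocol $\sigma$.
\end{itemize}
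\end{definition}

Shannon allows $r$ and $t$ to be channels themselves. This gives the same relation, because every channel is a convex combination of functions. Protocols can be composed, so $\leq$ is a preorder, and we call its equivalence classes \emph{degrees}. Let $\Sh$ be the partial order of all degrees, and $\Sh_{m,n}$ the suborder of degrees of channels with $m$ inputs and $n$ outputs. Repeating a row or adding a zero column does not change the degree, so $\Sh_{m,n}$ grows with $m$ and $n$. We speak of suprema and infima of channels when we mean those of their degrees.

\begin{theorem}[Shannon~\cite{Shannon}]\label{thm:shannon}
$\Sh_{2,2}$ is a lattice.
\end{theorem}

To see this, describe a binary channel by its first column $(a,b)$, and relabel so that $a \leq b$ and $a + b \leq 1$. The binary channels it includes form the convex hull of $(0,0)$, $(1,1)$, $(a,b)$, $(b,a)$, $(1-a,1-b)$, and $(1-b,1-a)$. Hence the degrees correspond to the pairs $(b-a,\frac{b-a}{b+a})$, with $0/0 = 0$, ordered coordinatewise. These pairs make up $\{(0,0)\} \cup \{(s,s') : 0 < s \leq s' \leq 1\}$, which is closed under coordinatewise maxima and minima.

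Let $P_{X,Y}(B)$ be the set of channels $X \to Y$ included in $B$. It is a polytope, namely the convex hull of the pure images of $B$ with these alphabets. For a real $X \times Y$ matrix $G$, put
\[
\ip{G,K} = \sum_{x,y} G(x,y)K(x,y)
\qquad\text{and}\qquad
\val_G(B) = \max_{r,t}\, \ip{G,tBr}.
\]
Thus $\val_G(B)$ is the maximum of $\ip{G,\cdot}$ on $P_{X,Y}(B)$. It is monotone under $\leq$ and is a convex function of the matrix $B$. By the separation theorem, $A : X \to Y$ is included in $B$ if and only if $\ip{G,A} \leq \val_G(B)$ for all $G$ (cf.\ Nasser~\cite[Theorem 1]{Nasser}).

\begin{definition}
An \emph{automorphism} $\gamma$ of $A : X \to Y$ consists of a permutation of $X$ and a permutation of $Y$, both written $\gamma$, with $A(\gamma x,\gamma y) = A(x,y)$ for all $x$ and $y$. The channel $A$ is \emph{transitive} if its group $\Aut(A)$ of automorphisms acts transitively on $Y$.
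\end{definition}

In the notation above, the condition on $\gamma$ says $\gamma^{-1} A \gamma = A$. Every additive noise channel on a finite group is transitive. This covers the noiseless channels and the $q$-ary symmetric channels.

\section{Main construction}\label{S:main}

The next definition is the probabilistic counterpart of the join in~\cite[Section 3]{Dzh}.

\begin{definition}
Let $A_0 : X_0 \to Y_0$ and $A_1 : X_1 \to Y_1$ be channels. A \emph{coupling} of $A_0$ and $A_1$ is a channel
\[
J : X_0 \sqcup X_1 \to Y_0 \times Y_1
\]
such that on each input $(i,x)$, coordinate $i$ of the output has distribution $A_i(x,\cdot)$. We write $\Cpl(A_0,A_1)$ for the set of couplings.
\end{definition}

Nothing is required of coordinate $1-i$. The set $\Cpl(A_0,A_1)$ is a nonempty polytope. For a channel $W$, the \emph{diagonal coupling} $\Delta_W \in \Cpl(W,W)$ sends $(i,x)$ to $(y,y)$ with probability $W(x,y)$. It is a pure image of $W$.

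\begin{definition}
Given protocols $\sigma_0$ and $\sigma_1$, the protocol $\sigma_0 \boxtimes \sigma_1$ draws $(r_0,t_0)$ from $\sigma_0$ and $(r_1,t_1)$ from $\sigma_1$ independently, and uses the maps
\[
(i,x) \mapsto (i,r_i(x))
\qquad\text{and}\qquad
(y_0,y_1) \mapsto (t_0(y_0),t_1(y_1)).
\]
\end{definition}

\begin{proposition}\label{prop:cpl}
Let $A_0$, $A_1$, and $W$ be channels.
\begin{enumerate}
\item If $\sigma_i(W) = A_i$ for $i < 2$ and $H \in \Cpl(W,W)$, then $(\sigma_0 \boxtimes \sigma_1)(H)$ is a coupling of $A_0$ and $A_1$.
\item $A_0,A_1 \leq W$ if and only if $J \leq W$ for some $J \in \Cpl(A_0,A_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), fix an input $(i,x)$ and the two pairs drawn. Coordinate $i$ of the output of $H$ on $(i,r_i(x))$ has distribution $W(r_i(x),\cdot)$. So coordinate $i$ of the final output has distribution $(t_iWr_i)(x,\cdot)$, whose expectation is $A_i(x,\cdot)$.

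For (2), if $\sigma_i(W) = A_i$ for $i < 2$, take $J = (\sigma_0 \boxtimes \sigma_1)(\Delta_W)$. Conversely, $A_i$ is a pure image of every coupling, via $x \mapsto (i,x)$ and the projection to coordinate $i$.
\end{proof}

It follows that $A_0$ and $A_1$ have a supremum in $\Sh$ exactly when some coupling is included in all the others. There is one natural candidate.

\begin{definition}
For $A_0 : X_0 \to Y_0$ and $A_1 : X_1 \to Y_1$, let $A_0 \boxplus A_1$ be the coupling
\[
(A_0 \boxplus A_1)((i,x),(y_0,y_1)) = \frac{A_i(x,y_i)}{|Y_{1-i}|}.
\]
\end{definition}

Up to the names of the letters, $\boxplus$ is commutative and associative.

\begin{theorem}\label{thm:join}
If $A_0$ and $A_1$ are transitive, then $A_0 \boxplus A_1$ is transitive and is their supremum in $\Sh$.
\end{theorem}

\begin{proof}
Let $(\gamma_0,\gamma_1) \in \Aut(A_0) \times \Aut(A_1)$ act by $(i,x) \mapsto (i,\gamma_i x)$ and $(y_0,y_1) \mapsto (\gamma_0 y_0,\gamma_1 y_1)$. This action preserves $A_0 \boxplus A_1$ and is transitive on $Y_0 \times Y_1$.

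By Proposition~\ref{prop:cpl}, it remains to show that every coupling $J$ includes $A_0 \boxplus A_1$. With $\gamma_0$ and $\gamma_1$ uniform and independent, put
\[
\bar J((i,x),(y_0,y_1)) = \Ex\, J((i,\gamma_i x),(\gamma_0 y_0,\gamma_1 y_1)).
\]
Then $\bar J \leq J$. By transitivity, $\gamma_{1-i}y_{1-i}$ is uniform on $Y_{1-i}$. Averaging over $\gamma_{1-i}$ first therefore gives $A_i(\gamma_i x,\gamma_i y_i)/|Y_{1-i}| = A_i(x,y_i)/|Y_{1-i}|$. So $\bar J = A_0 \boxplus A_1$.
\end{proof}

\begin{corollary}
The degrees of transitive channels form an upper semi-lattice, whose joins are also joins in $\Sh$.
\end{corollary}

For an example, let $A_0$ be the noiseless binary channel, and $A_1$ the ternary symmetric channel with diagonal entries $4/5$. When $G$ is the $2 \times 2$ identity matrix their values are $2$ and $17/10$, and when $G$ is the $3 \times 3$ identity matrix their values are $2$ and $12/5$. So they are incomparable, and their supremum is given by a channel with five inputs and six outputs.

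\section{Interpolation}\label{S:interp}

Suppose $A,B \leq C,D$, meaning that each of $A$ and $B$ is included in each of $C$ and $D$. An \emph{interpolant} is a channel $W$ with $A,B \leq W \leq C,D$. In any suborder of $\Sh$ containing the four degrees, a supremum of $A$ and $B$ would be an interpolant, and so would an infimum of $C$ and $D$. Proposition~\ref{prop:cpl} lets us rule out interpolants of all sizes at once.

\begin{proposition}\label{prop:example}
The channels
\begin{gather*}
A = \frac15\begin{pmatrix} 0 & 5 \\ 1 & 4 \end{pmatrix}, \qquad
B = \frac15\begin{pmatrix} 1 & 4 \\ 3 & 2 \end{pmatrix}, \\
C = \frac15\begin{pmatrix} 0 & 1 & 4 \\ 1 & 2 & 2 \end{pmatrix}, \qquad
D = \frac15\begin{pmatrix} 0 & 2 & 3 \\ 1 & 3 & 1 \end{pmatrix}
\end{gather*}
satisfy $A,B \leq C,D$ and have no interpolant.
\end{proposition}

\begin{proof}
Name the inputs $0$ and $1$, and identify a binary channel with five times its first column, $(p,q)$. Thus $A = (0,1)$ and $B = (1,3)$. We list the binary pure images of $C$ and $D$. When $r$ is the identity they are the sums of sets of columns:
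\begin{align*}
C &: \quad (0,0),\ (0,1),\ (1,2),\ (4,2),\ (1,3),\ (4,3),\ (5,4),\ (5,5);\\
D &: \quad (0,0),\ (0,1),\ (2,3),\ (3,1),\ (2,4),\ (3,2),\ (5,4),\ (5,5).
\end{align*}
When $r$ is the transposition we get these points with their coordinates exchanged, and when $r$ is constant we get points with $p = q$. In particular, $A,B \leq C,D$.

Among all these points, $(0,1)$ is the only maximizer of $q - 4p$, and $(1,3)$ is the only maximizer of $2q - 3p$. So if a protocol produces $A$ or $B$ from $C$ or $D$, then so does every pair $(r,t)$ in its support. By the lists, $r$ must be the transposition when $B$ is produced from $D$, and the identity in the other three cases.

Suppose there is an interpolant. By Proposition~\ref{prop:cpl}, some $J \in \Cpl(A,B)$ is included in both $C$ and $D$. Write $a_0,a_1$ for the inputs of $J$ that come from $A$, and $b_0,b_1$ for those that come from $B$. By restricting inputs and projecting outputs, a protocol producing $J$ gives protocols producing $A$ and $B$. Hence a protocol producing $J$ from $C$ always has $r(a_0) = 0 = r(b_0)$, and so rows $a_0$ and $b_0$ of $J$ are equal. A protocol producing $J$ from $D$ always has $r(a_1) = 1 = r(b_0)$, and so rows $a_1$ and $b_0$ are equal. Then rows $a_0$ and $a_1$ are equal, which is impossible because the two rows of $A$ differ.
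\end{proof}

This settles Shannon's question for all alphabet sizes.

\begin{theorem}\label{thm:nolattice}
$\Sh_{m,n}$ is a lattice if and only if $m = 1$ or $n \leq 2$. In all other cases it is neither an upper nor a lower semi-lattice. The order $\Sh$ is also neither an upper nor a lower semi-lattice.
\end{theorem}

\begin{proof}
If $m = 1$ or $n = 1$ there is just one degree. If $n = 2$, the rows of a channel lie on a segment, and the channel is equivalent to its restriction to two extreme rows. So $\Sh_{m,2} = \Sh_{2,2}$ for $m \geq 2$, and Theorem~\ref{thm:shannon} applies. Each of the remaining orders contains the four degrees of Proposition~\ref{prop:example}.
\end{proof}

The failure is stable under perturbation. In particular, it occurs for strictly positive channels of full rank.

\begin{corollary}
Let $m \geq 2$ and $n \geq 3$. Among pairs of channels with $m$ inputs and $n$ outputs, there is a nonempty open set of pairs with no supremum in either $\Sh_{m,n}$ or $\Sh$. There is also a nonempty open set of pairs with no infimum in either order.
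\end{corollary}

\begin{proof}
Fix alphabets $X$ and $Y$ of sizes $m$ and $n$. Let $\mathcal Q$ be the set of quadruples $(A',B',C',D')$ of channels $X \to Y$ such that some coupling of $A'$ and $B'$ is included in both $C'$ and $D'$. The coupling and the two protocols range over compact sets, so $\mathcal Q$ is closed. Pad the channels of Proposition~\ref{prop:example} to equivalent channels $X \to Y$. Then $(A,B,C,D) \notin \mathcal Q$.

Let $U$ have all entries $1/n$. We claim $U$ is interior to $P_{X,Y}(C)$ in the affine space of matrices with row sums $1$. Suppose $\ip{G,\cdot}$ is maximized on this polytope at $U$. The channels with all rows equal form a simplex in the polytope with barycenter $U$, so they are all maximizers. Some output of $C$ has different probabilities $p$ and $q$ under two inputs. Given $x$ and $y \neq y'$, there is therefore a pure image of $C$, supported on $\{y,y'\}$, that gives $y$ probability $q$ in row $x$ and probability $p$ in all other rows. Comparing it with the channel that uses $p$ in every row gives $(q-p)(G(x,y) - G(x,y')) \leq 0$. The same holds with $p$ and $q$ exchanged. So each row of $G$ is constant, and $\ip{G,\cdot}$ is constant on the affine space. This proves the claim, and the argument applies equally to $D$.

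Put $A_\varepsilon = (1-\varepsilon)A + \varepsilon U$ and $B_\varepsilon = (1-\varepsilon)B + \varepsilon U$. For small $\varepsilon > 0$, these are interior to both polytopes and $(A_\varepsilon,B_\varepsilon,C,D) \notin \mathcal Q$. Pure images depend continuously on the channel. So every quadruple of channels close enough to this one satisfies $A',B' \leq C',D'$ and lies outside $\mathcal Q$. By Proposition~\ref{prop:cpl} it has no interpolant. Now project this neighborhood to its first two and its last two coordinates.
\end{proof}

\section{Transitivity}\label{S:trans}

In this section, suprema are taken in $\Sh$. We show that Theorem~\ref{thm:join} accounts for all suprema of incomparable channels. First we need a rigid representative of each degree. The notion is modeled on the core of a graph~\cite{HN}; see~\cite{ZT} for related results on when equivalent channels differ only by permutations.

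\begin{definition}
A channel $W : X \to Y$ is a \emph{core} if $|X| + |Y|$ is least in its degree and $W$ is a vertex of $P_{X,Y}(W)$.
\end{definition}

\begin{proposition}\label{prop:core}
Every degree contains a core. The columns of a core $W$ are nonzero and distinct. If $tWr = W$, then $r$ and $t$ are bijections and $(r,t^{-1}) \in \Aut(W)$.
\end{proposition}

\begin{proof}
Choose $W : X \to Y$ in the degree with $|X| + |Y|$ least. Write $W = \sum_k \lambda_k K_k$ as a convex combination of vertices of $P_{X,Y}(W)$, with all $\lambda_k > 0$. For every $G$,
\[
\val_G(W) \leq \sum_k \lambda_k \val_G(K_k) \leq \val_G(W),
\]
where $\val_G(K_k) \leq \val_G(W)$ for each $k$. So $\val_G(K_k) = \val_G(W)$, and hence $W \leq K_k$. Thus each $K_k$ is a core in the given degree.

Deleting a zero column or merging two equal columns preserves the degree, so neither is possible in a core. Suppose $W$ is a core and $tWr = W$. If $t$ were not onto, $W$ would have a zero column. If $r$ were not onto, $W$ would be equivalent to its restriction to the range of $r$, which is smaller. So both are bijections, and $W(r(x),t^{-1}(y)) = W(x,y)$.
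\end{proof}

Given a real $X \times Y$ matrix $G$ with columns $g_y$, call distinct $y,y' \in Y$ \emph{adjacent} if, for some strictly positive $c \in \mathbb R^X$, the maximizers of $z \mapsto c \cdot g_z$ are exactly $y$ and $y'$.

\begin{proposition}\label{prop:test}
Let $W : X \to Y$ be a core and $\Gamma = \Aut(W)$. There is a real $X \times Y$ matrix $G$ such that:
\begin{enumerate}
\item[(a)] $\ip{G,K} < \ip{G,W}$ for all $K \in P_{X,Y}(W)$ other than $W$;
\item[(b)] $G(\gamma x,\gamma y) = G(x,y)$ for all $\gamma \in \Gamma$;
\item[(c)] $G(x,y) = 0$ if $W(x,y) = 0$, and $G(x,y) > 0$ otherwise;
\item[(d)] if $G(x,y) = G(x,y') > 0$, then $y$ and $y'$ lie in the same $\Gamma$-orbit;
\item[(e)] the adjacency graph on $Y$ is connected.
\end{enumerate}
\end{proposition}

\begin{proof}
As $W$ is a vertex, some $G$ satisfies (a). The group $\Gamma$ permutes $P_{X,Y}(W)$ and fixes $W$, so averaging over $\Gamma$ gives (b) as well. Add a constant to make all entries positive; this shifts $\ip{G,K}$ by the same amount for all channels $K$. Next, replace $G(x,y)$ by $0$ wherever $W(x,y) = 0$. This leaves $\ip{G,W}$ unchanged and increases no $\ip{G,K}$, so (a)--(c) now hold. Condition (a) amounts to finitely many strict inequalities. We can therefore perturb the positive entries so that they take distinct values on distinct $\Gamma$-orbits of pairs $(x,y)$, keeping (a)--(c). This gives (d).

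For (e), let $w_y$ be column $y$ of $W$. Redirecting the output $y$ to some $z \neq y$ gives a pure image different from $W$, so $w_y \cdot g_z < w_y \cdot g_y$ by (a). Thus $y$ is the only maximizer of $z \mapsto c \cdot g_z$ for all strictly positive $c$ near $w_y$. In particular, the $g_y$ are distinct and no three are collinear. The vectors $c$ at which three outputs tie thus lie in finitely many subspaces of codimension two. Removing these from the open positive orthant leaves a connected set $M$. It is covered by the nonempty, relatively closed sets $M_y = \{c \in M : y \text{ is a maximizer for } c\}$. If $y \neq y'$ and $M_y$ meets $M_{y'}$, then $y$ and $y'$ are adjacent. So the graph is connected.
\end{proof}

\begin{theorem}\label{thm:char}
Incomparable channels $A_0$ and $A_1$ have a supremum if and only if there are transitive channels $S_0 \leq A_0$ and $S_1 \leq A_1$ with $A_0,A_1 \leq S_0 \boxplus S_1$. In that case the supremum is $S_0 \boxplus S_1$, and each $A_i$ has a transitive pure image with at least two outputs.
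\end{theorem}

\begin{proof}
If such $S_0$ and $S_1$ exist, then every upper bound of $A_0$ and $A_1$ includes $S_0 \boxplus S_1$ by Theorem~\ref{thm:join}, so this channel is the supremum.

For the converse, let $A_i : X_i \to Y_i$ for $i < 2$, and let the core $W : X \to Y$ be their supremum. Fix $\Gamma$ and $G$ as in Proposition~\ref{prop:test}, whose clauses we cite as (a)--(e). Every $J \in \Cpl(A_0,A_1)$ includes $W$, so $\max_\tau \ip{G,\tau(J)} \geq \ip{G,W}$, where $\tau$ ranges over protocols. The expression $\ip{G,\tau(J)}$ is affine in each of $\tau$ and $J$, and both range over polytopes. By the minimax theorem, there is a single protocol $\tau$ with
\begin{equation}\label{eq:minimax}
\ip{G,\tau(J)} \geq \ip{G,W} \quad\text{for all } J \in \Cpl(A_0,A_1).
\end{equation}
We will recover the structure of $W$ by varying the irrelevant coordinate of $J$.

Choose protocols $\sigma_i$ with $\sigma_i(W) = A_i$. For $\delta \in \Gamma$, the pairs $(r_i,t_i)$ and $(\delta r_i,t_i\delta^{-1})$ give the same pure image of $W$. So, averaging over $\Gamma$, we may assume that the support of $\sigma_i$ is closed under these substitutions.

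Draw $(r,t)$ from $\tau$, $(r_0,t_0)$ from $\sigma_0$, and $(r_1,t_1)$ from $\sigma_1$, independently. An \emph{outcome} is a choice of these three pairs that has positive probability. Each outcome partitions $X$ into the sets $I_i = r^{-1}(\{i\} \times X_i)$, for $i < 2$. For $x \in I_i$, write $r(x) = (i,\bar r(x))$. Define $\rho : X \to X$ and $\theta : Y \times Y \to Y$ by
\[
\rho(x) = r_i(\bar r(x)) \ \text{ for } x \in I_i,
\qquad
\theta(y_0,y_1) = t(t_0(y_0),t_1(y_1)).
\]
For any $H \in \Cpl(W,W)$, Proposition~\ref{prop:cpl} lets us take $J = (\sigma_0 \boxtimes \sigma_1)(H)$ in \eqref{eq:minimax}. This gives
\begin{equation}\label{eq:H}
\Ex \sum_{i<2} \sum_{x \in I_i} \sum_{y_0,y_1} H((i,\rho(x)),(y_0,y_1))\, G(x,\theta(y_0,y_1)) \geq \ip{G,W}.
\end{equation}

Call $Z \subseteq X$ a \emph{factor} if it is $\Gamma$-invariant and, for each $\delta \in \Gamma$, some $\delta_Z \in \Gamma$ acts as $\delta$ on $Z$ and as the identity on $X \setminus Z$. The factors form a Boolean algebra: use $\delta\delta_Z^{-1}$ for the complement of $Z$, and $(\delta_Z)_{Z'}$ for $Z \cap Z'$. The rest of the argument consists of five lemmas.

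\begin{lemma}\label{lem:aut}
In each outcome, there is a $\gamma \in \Gamma$ with $\gamma x = \rho(x)$ and $\gamma\theta(y,y) = y$ for all $x$ and $y$. Moreover, $I_0$ and $I_1$ are factors.
\end{lemma}

\begin{proof}
Let $\theta'(y) = \theta(y,y)$. For $H = \Delta_W$, the left side of \eqref{eq:H} is $\Ex \ip{G,\theta' W \rho}$. By (a), $\theta' W \rho = W$ in every outcome, and Proposition~\ref{prop:core} supplies $\gamma$.

Fix an outcome and $\delta \in \Gamma$. Replacing $(r_0,t_0)$ by $(\delta r_0,t_0\delta^{-1})$ gives another outcome, whose map $\rho'$ equals $\delta\rho$ on $I_0$ and $\rho$ on $I_1$. Both $\rho$ and $\rho'$ are bijections, so
\[
\delta\rho(I_0) = X \setminus \rho(I_1) = \rho(I_0).
\]
Thus $\gamma I_0 = \rho(I_0)$ is $\Gamma$-invariant, and hence equals $I_0$. Finally, $\rho'\rho^{-1}$ is the action on $X$ of an automorphism, and it equals $\delta$ on $I_0$ and the identity on $I_1$. So $I_0$ is a factor, as is its complement.
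\end{proof}

In each outcome, put $d = \gamma\theta$, so that $d(y,y) = y$ for all $y$.

\begin{lemma}\label{lem:ineq}
For all $i < 2$, $x \in X$, and $y_0,y_1 \in Y$,
\begin{equation}\label{eq:local}
\Ex \bigl[ \mathbf 1_{x \in I_i} \bigl( G(x,d(y_0,y_1)) - G(x,y_i) \bigr) \bigr] \geq 0.
\end{equation}
\end{lemma}

\begin{proof}
If $W(x,y_i) = 0$, this is immediate from (c), so suppose $W(x,y_i) > 0$. By (b), $G(x',\theta(\cdot,\cdot)) = G(\rho(x'),d(\cdot,\cdot))$ for all $x' \in X$. Since $\rho$ permutes each of $I_0$ and $I_1$, we can rewrite \eqref{eq:H} as
\[
\Ex \sum_{j<2} \sum_{x' \in I_j} \sum_{z_0,z_1} H((j,x'),(z_0,z_1))\, G(x',d(z_0,z_1)) \geq \ip{G,W}.
\]
Equality holds for $H = \Delta_W$. Now change $\Delta_W$ in row $(i,x)$ only, by moving the mass $W(x,y_i)$ from $(y_i,y_i)$ to $(y_0,y_1)$. Coordinate $i$ is unaffected, so the result is still a coupling. The left side changes by $W(x,y_i)$ times the expectation in \eqref{eq:local}, which must therefore be nonnegative.
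\end{proof}

Call $Z \subseteq X$ \emph{unsplit} if in every outcome it is contained in $I_0$ or in $I_1$. The side may depend on the outcome. We write $\ip{G,K}_Z$ for the sum of $G(x,y)K(x,y)$ over $x \in Z$ and $y \in Y$.

\begin{lemma}\label{lem:extract}
If $Z$ is nonempty, $\Gamma$-invariant, and unsplit, then $A_0$ or $A_1$ has a pure image $K : Z \to Y$ with $\ip{G,K}_Z \geq \ip{G,W}_Z$. Consequently, $X$ is not unsplit.
\end{lemma}

\begin{proof}
By symmetry, assume the event $\Omega$ that $Z \subseteq I_0$ has positive probability. This event depends only on $r$, and for each $x \in Z$ it coincides with the event $x \in I_0$. Fix $y^* \in Y$. On $\Omega$, define $t^* : Y_0 \to Y$ by $t^*(u) = t(u,t_1(y^*))$, and let $K = t^* A_0 (\bar r \res Z)$.

We have $A_0 = \Ex\, t_0Wr_0$, and $(r_0,t_0)$ is independent of $(r,t,t_1)$. Hence
\begin{align*}
\Ex \bigl[ \ip{G,K}_Z \bigm| \Omega \bigr]
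&= \Ex \Bigl[ \sum_{x \in Z} \sum_y W(\rho(x),y)\, G(x,\theta(y,y^*)) \Bigm| \Omega \Bigr] \\
&= \Ex \Bigl[ \sum_{x \in Z} \sum_y W(x,y)\, G(x,d(y,y^*)) \Bigm| \Omega \Bigr] \\
&\geq \ip{G,W}_Z.
\end{align*}
The second line uses (b) and $\rho(Z) = Z$, and the third uses \eqref{eq:local}. So some outcome gives the required $K$.

If $X$ were unsplit, we would get $K \leq A_i \leq W$ for some $i$, with $\ip{G,K} \geq \ip{G,W}$. By (a), $K = W$. But then $A_{1-i} \leq W \leq A_i$, contrary to incomparability.
\end{proof}

\begin{lemma}\label{lem:trans}
$W$ is transitive.
\end{lemma}

\begin{proof}
Let $y$ and $y'$ be adjacent, as witnessed by $c$, and put $z = d(y,y')$ and $z' = d(y',y)$. For each $x$, add the four instances of \eqref{eq:local} given by $i < 2$ and the pairs $(y,y')$ and $(y',y)$. The result is
\[
\Ex [ G(x,z) + G(x,z') ] \geq G(x,y) + G(x,y').
\]
Multiplying by $c(x)$ and summing gives $\Ex [ c \cdot g_z + c \cdot g_{z'} ] \geq c \cdot g_y + c \cdot g_{y'}$. By the choice of $c$, this is an equality, and $z \in \{y,y'\}$ in every outcome. Since $c$ is strictly positive, all the instances of \eqref{eq:local} that we added are equalities too. For the pair $(y,y')$ they read
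\begin{align*}
\Pr[x \in I_0 \text{ and } z = y'] \cdot (G(x,y') - G(x,y)) &= 0, \\
\Pr[x \in I_1 \text{ and } z = y] \cdot (G(x,y) - G(x,y')) &= 0.
\end{align*}
So the set $F(y,y') = \{x : G(x,y) \neq G(x,y')\}$ lies in $I_0$ whenever $z = y$, and in $I_1$ whenever $z = y'$. That is, it is unsplit.

Now suppose $\Gamma$ has more than one orbit on $Y$. For an orbit $O$, let $N(O)$ be the set of $x$ with $W(x,y) > 0$ for some $y \in O$. This is the $\Gamma$-closure of the support of any one column in $O$. The sets $N(O)$ are nonempty and cover $X$. If $y \in O$ and $y' \in O'$ are adjacent and $O \neq O'$, then by (c) and (d), $F(y,y')$ is the union of the supports of columns $y$ and $y'$. As $I_0$ and $I_1$ are $\Gamma$-invariant, it follows that $N(O) \cup N(O')$ is unsplit. By (e), such pairs $O,O'$ connect all the orbits. Hence in each outcome all the sets $N(O)$ lie on the same side. So $X$ is unsplit, contradicting Lemma~\ref{lem:extract}.
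\end{proof}

\begin{lemma}\label{lem:decomp}
Up to the names of the letters, $W = T_1 \boxplus \cdots \boxplus T_k$, where each $T_j$ is transitive and is a pure image of $A_0$ or of $A_1$.
\end{lemma}

\begin{proof}
Let $Z_1,\ldots,Z_k$ be the atoms of the Boolean algebra of factors. By Lemma~\ref{lem:aut} each is unsplit, so $k \geq 2$ by Lemma~\ref{lem:extract}. Let $p_j(y)$ be the restriction of column $y$ of $W$ to $Z_j$, and let $V_j = \{p_j(y) : y \in Y\}$. Since $W(x,\delta y) = W(\delta^{-1}x,y)$, the vector $p_j(\delta y)$ depends only on $p_j(y)$ and the action of $\delta$ on $Z_j$.

We claim that $(p_1,\ldots,p_k) : Y \to V_1 \times \cdots \times V_k$ is a bijection. It is injective because the columns of $W$ are distinct. For surjectivity, fix $y$, and let $y_1,\ldots,y_k \in Y$ be given. By Lemma~\ref{lem:trans}, there are $\delta_j \in \Gamma$ with $\delta_j y = y_j$. The product $\delta$ of the automorphisms $(\delta_j)_{Z_j}$ acts as $\delta_j$ on $Z_j$, so $p_j(\delta y) = p_j(y_j)$ for all $j$. This proves the claim, and we identify $Y$ with the product.

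Let $T_j : Z_j \to V_j$ be obtained from $W$ by restricting the inputs to $Z_j$ and applying $p_j$ to the output. For $x \in Z_j$, the entry $W(x,y)$ depends only on $x$ and $p_j(y)$. So on input $x$ the remaining coordinates are uniform and independent of coordinate $j$, which says that $W = T_1 \boxplus \cdots \boxplus T_k$. The group $\Gamma$ acts on $T_j$ by automorphisms, transitively on $V_j$, so $T_j$ is transitive.

For $x \in Z_j$, the entry $G(x,y)$ also depends only on $x$ and $p_j(y)$. Indeed, suppose $p_j(y) = p_j(y')$, and choose $\delta$ with $\delta y = y'$. Then $\delta_{X \setminus Z_j}$ fixes $x$ and sends $y$ to $y'$, so (b) applies.

Now fix $j$, and let $K : Z_j \to Y$ be the pure image of some $A_i$ given by Lemma~\ref{lem:extract}. Let $K' : Z_j \to V_j$ be $K$ followed by $p_j$, and let $R$ be the result of applying $\boxplus$ to the $T_l$ with $l \neq j$. Both $K'$ and $R$ are included in $W$. By Proposition~\ref{prop:cpl}, so is some coupling $W'$ of them, which we regard as a channel $X \to Y$. By the preceding paragraph, the irrelevant coordinates of $W'$ do not affect $\ip{G,W'}$. Therefore
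\[
\ip{G,W'} = \ip{G,K}_{Z_j} + \ip{G,W}_{X \setminus Z_j} \geq \ip{G,W}.
\]
By (a), $W' = W$. So $T_j = K'$, which is a pure image of $A_i$.
\end{proof}

To finish, fix $i < 2$. If every $T_j$ were included in $A_{1-i}$, Theorem~\ref{thm:join} would give $A_i \leq W \leq A_{1-i}$. So some $T_j$ is not included in $A_{1-i}$. It is then a pure image of $A_i$, and it has at least two outputs, since a channel with one output is included in every channel. Let $S_0$ be the result of applying $\boxplus$ to those $T_j$ that are pure images of $A_0$, and $S_1$ the result of applying it to the others. We have just seen that both families are nonempty. By Theorem~\ref{thm:join}, each $S_i$ is transitive and included in $A_i$. By Lemma~\ref{lem:decomp}, $S_0 \boxplus S_1$ is equivalent to $W$.
\end{proof}

The last clause of the theorem gives an obstruction that can be read from one of the two matrices alone.

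\begin{corollary}
Let $A : X \to Y$ be a channel such that
\[
\sum_{y \in U} A(x,y) \neq \sum_{y \in V} A(x',y)
\]
for all $x,x' \in X$ and all disjoint nonempty $U,V \subseteq Y$. Then for every channel $B$, the pair $A,B$ has a supremum if and only if $A$ and $B$ are comparable. The hypothesis holds for all channels $X \to Y$ outside a finite union of hyperplanes.
\end{corollary}

\begin{proof}
If $A$ has a supremum with an incomparable channel, then it has a transitive pure image $T = tAr$ with two distinct outputs $y$ and $y'$. Choose $\gamma \in \Aut(T)$ with $\gamma y = y'$, and an input $x$ with $T(x,y) > 0$; the latter exists because a transitive channel has no zero column. Then $T(x,y) = T(\gamma x,y')$ is one of the excluded equations, with $U = t^{-1}(y)$ and $V = t^{-1}(y')$. Each of these equations fails for a channel whose rows are all concentrated on $U$, so each defines a proper hyperplane.
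\end{proof}

Finally, we return to Theorem~\ref{thm:shannon}. No join of incomparable elements of Shannon's lattice remains a join in $\Sh$.

\begin{corollary}
Two channels with two inputs each have a supremum if and only if they are comparable.
\end{corollary}

\begin{proof}
For $0 \leq \beta \leq 1$, let $M_\beta$ be the binary symmetric channel with diagonal entries $(1+\beta)/2$. These channels form a chain. Let $A$ have rows $a_0$ and $a_1$, and put $\beta = \frac12 \|a_0 - a_1\|_1$. We claim that $M_\beta \leq A$, and that every transitive $S \leq A$ is included in $M_\beta$.

Recording only whether $a_0(y) > a_1(y)$ turns $A$ into a binary channel with first column $(p,q)$, where $p - q = \beta$. Exchanging both inputs and outputs gives $(1-q,1-p)$, and the average of the two is $M_\beta$. So $M_\beta \leq A$.

Next, write $a_0 - a_1 = \beta(\mu_0 - \mu_1)$ for probability distributions $\mu_0$ and $\mu_1$. Let $A'$ have rows $\frac{1+\beta}{2}\mu_x + \frac{1-\beta}{2}\mu_{1-x}$ for $x < 2$. Then $A' \leq M_\beta$, and the two rows of $A - A'$ are equal. Suppose $S = \sigma(A)$ is transitive. We may assume $\sigma$ ends by applying a uniformly random automorphism of $S$. The matrix $\sigma(A) - \sigma(A')$ then has equal rows, has row sums $0$, and is invariant under $\Aut(S)$. By transitivity it vanishes. Thus $S = \sigma(A') \leq M_\beta$, proving the claim.

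Now suppose $A_0$ and $A_1$ have two inputs each, are incomparable, and have a supremum. Take $S_0$ and $S_1$ as in Theorem~\ref{thm:char}. By the claim, $S_i \leq M_{\beta_i} \leq A_i$ for some $\beta_0$ and $\beta_1$, say with $\beta_1 \leq \beta_0$. Then Theorem~\ref{thm:join} gives $A_1 \leq S_0 \boxplus S_1 \leq M_{\beta_0} \leq A_0$, a contradiction.
\end{proof}

\end{document}
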